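\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\impl}[1]{[\![#1]\!]}
\newcommand{\Dist}{\mathit{Dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tr}[1]{\xrightarrow{#1}}

\title{Difference and Contraction for Probabilistic Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Delahaye, Fahrenberg, Larsen and Legay approximate the difference of two
deterministic Abstract Probabilistic Automata (APAs) from above and from
below, and state that the approximations converge in a discounted distance.
We give a short, self-contained proof of their convergence theorem. The
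under-approximations are the iterates of one operator on sets of
implementations, and this operator is a contraction. One assertion of the
published theorem, that the limit is the whole difference, is false because
the construction omits one kind of state. We give a counterexample and prove
this assertion with the missing states added. The other assertions are proved
for both versions of the construction.
\end{abstract}

\section{Introduction}

Probabilistic automata (PAs)~\cite{SL94} describe systems that make both
random and non-deterministic choices. Abstract Probabilistic
Automata~\cite{VMCAI11} specify sets of such systems: transitions may be
required or optional, and their target distributions are given by
constraints. When a specification $N_1$ fails to refine a specification
$N_2$, the failure is explained by the difference
$\impl{N_1}\setminus\impl{N_2}$ of their sets of implementations.

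For deterministic $N_1$ and $N_2$, Delahaye, Fahrenberg, Larsen and
Legay~\cite{DFLL14} construct an APA $N_1\setminus^*N_2$, meant to contain the
difference, and APAs $N_1\setminus^KN_2$ for $K\ge1$, meant to exhaust it from
within. Their main result, the last theorem of \cite[Sect.~4.4]{DFLL14}, has
two parts. The APAs $N_1\setminus^KN_2$ converge to $N_1\setminus^*N_2$ in a
syntactic distance $d$. Their sets of implementations converge in a thorough
distance $d_t$, and the limit is $\impl{N_1}\setminus\impl{N_2}$.

The published argument distinguishes six kinds of refinement failure and
verifies a separate satisfaction relation for each inclusion between
implementation sets. It also relies on an analysis of the refinement
algorithm, on an inequality between $d_t$ and $d$, and on the triangle
inequality and continuity of $d_t$.

Our proof rests on one operator $F$, which turns counterexamples for successor
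states into counterexamples for the current states. The implementations of
$N_1\setminus^KN_2$ are given by $F^K(\emptyset)$. The operator is a
contraction, because exchanging the successors of a state for nearby ones
moves the state itself by less. The six kinds of failure become the two
quantifiers ``some transition'' and ``every transition'', and none of the
auxiliary results just listed is needed.

This description also exposes an error. When $N_2$ requires an action that is
optional in $N_1$, the construction of~\cite{DFLL14} provides ``every
transition is bad'' but omits ``some transition is bad''. As a result, the
limit in $d_t$ need not be the difference (Example~\ref{ex:gap}). We repair
the construction by adding the omitted states and changing nothing else.
Theorem~\ref{th:main} proves the whole convergence theorem for the repaired
operators. For the original ones, it proves everything except the false
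identification of the limit. We use no result of~\cite{DFLL14}.

\subsection*{Related work}

APAs were introduced in~\cite{VMCAI11} and developed in~\cite{IC13}. The
distances, the difference constructions and the statement of the convergence
theorem are due to~\cite{DFLL13,DFLL14}. Induction on the depth at which
satisfaction fails, which we use in Lemma~\ref{le:exact}, also occurs in the
appendix of~\cite{DFLL14}.

Comparing distributions through couplings goes back, in this setting,
to~\cite{JL91}. That determinism leaves only one possible coupling is known
from Constraint Markov Chains~\cite{TCS11} and is used in~\cite{DFLL14}. For
modal transition systems, refinement against a deterministic specification is
studied in~\cite{BKLS09}. Lemma~\ref{le:fault} is an observation of this
familiar kind.

Contraction arguments are standard in metric semantics~\cite{BZ82} and for
behavioural distances~\cite{BW05}. Syntactic and thorough distances between
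modal specifications are compared in~\cite{WMTS13}. Our contribution is to
apply the contraction argument directly to the sets of counterexamples. We
know of no earlier proof along these lines, nor of an earlier correction
to~\cite{DFLL14}.

\section{Background}

Fix finite sets $A$ of actions and $AP$ of atomic propositions. We write
$\Dist(S)$ for the set of probability distributions on a finite set $S$, and
$h\mu$ for the image of a distribution $\mu$ under a map $h$. A
\emph{constraint} is identified with its set of solutions, which may be any
subset of $\Dist(S)$, including the empty one.

\begin{defi}
An \emph{APA} consists of a finite set $S$ of states, a set of initial states,
a valuation $V(s)\subseteq AP$ for each $s\in S$, and a set of transitions
$s\tr a\phi$ with $a\in A$ and $\phi\subseteq\Dist(S)$. Some transitions are
\emph{required}, and the others are \emph{optional}. A \emph{PA} is an APA
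with one initial state in which all transitions are required and each
constraint is a single distribution.
\end{defi}

Thus our APAs are in single valuation normal form, with exactly one valuation
per state, as the case distinction in \cite[Sect.~4.1]{DFLL14} presupposes. We
do not assume that states have implementations.

An APA is \emph{deterministic} if it has one initial state, each state has at
most one transition per action, and distinct possible targets of a transition
have distinct valuations. Here a \emph{possible target} of $t\tr a\psi$ is a
state in the support of some member of $\psi$.

Let $t$ be a state of a deterministic APA and $u$ a state of any APA. We write
$\sigma_{t,a}(u)$ for the possible target of the $a$-transition of $t$ that
has valuation $V(u)$, and put $\sigma_{t,a}(u)=\bot$ if there is none. A
distribution $\mu$ is \emph{legal for $(t,a)$} if $t\tr a\psi$ and
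$\sigma_{t,a}\mu\in\psi$; in particular, no mass may be sent to $\bot$.
Legality depends only on the probabilities that $\mu$ gives to valuations.

\section{Refinement and Distances}

A \emph{coupling} of $\mu$ and $\nu$ is a distribution on pairs with marginals
$\mu$ and $\nu$. The correspondence functions of~\cite{DFLL14} are the
conditional distributions of couplings. For a relation $R$, write
$\phi\sqsubseteq_R\psi$ if every $\mu\in\phi$ has a coupling with some
$\nu\in\psi$ whose support lies in $R$.

\begin{defi}
A relation $R$ between the states of two APAs is a \emph{refinement relation}
if every $(s,t)\in R$ has $V(s)=V(t)$ and satisfies:
\begin{itemize}
\item[(R1)] for each $s\tr a\phi$ there is $t\tr a\psi$ with
  $\phi\sqsubseteq_R\psi$;
\item[(R2)] for each required $t\tr a\psi$ there is a required $s\tr a\phi$
  with $\phi\sqsubseteq_R\psi$.
\end{itemize}
\end{defi}

We write $\preceq$ for the greatest refinement relation and $\sqsubseteq$ for
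$\sqsubseteq_\preceq$. Both are transitive, since couplings compose. For APAs,
$N\preceq N'$ means that each initial state of $N$ refines some initial state
of $N'$. When the left-hand side is a PA or a state of a PA, we write
$\models$ for $\preceq$. The set of PAs satisfying $N$ is $\impl N$, and the
set of states of PAs satisfying $s$ is $\impl s$.

Fix $0<\lambda<1$. Distances take values in $[0,1]$, so $\sup\emptyset=0$ and
$\inf\emptyset=1$. States $s,t$ are \emph{compatible} if $V(s)=V(t)$, every
action available at $s$ is available at $t$, and every action required at $t$
is required at $s$.

\begin{defi}
The distance $d$ is the unique function with $d(s,t)=1$ for incompatible
states and
\[
d(s,t)=\lambda\max\Big\{
\sup_{s\tr a\phi}\ \inf_{t\tr a\psi}D(\phi,\psi),\
\sup_{t\tr a\psi\text{ required}}\ \inf_{s\tr a\phi\text{ required}}
D(\phi,\psi)\Big\}
\]
for compatible ones. Here
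$D(\phi,\psi)=\sup_{\mu\in\phi}\inf_{\nu\in\psi}\inf_w\sum_{u,v}w(u,v)\,d(u,v)$,
with $w$ ranging over the couplings of $\mu$ and $\nu$. For APAs, put
$d(N,N')=\max_s\min_td(s,t)$, over the initial states $s$ of $N$ and $t$ of
$N'$. For sets of PAs, put
$d_t(\mathbb S,\mathbb T)=\sup_{P\in\mathbb S}\inf_{Q\in\mathbb T}d(P,Q)$.
\end{defi}

The function $d$ exists and is unique by Banach's fixed point theorem. Like
$\preceq$, it depends only on the reachable parts of the automata, so we may
form disjoint unions freely. We need three facts about it.
\begin{itemize}
\item[(D1)] If $s$ and $t$ are compatible, then $d(s,t)\le\lambda$.
\item[(D2)] If $V(s)=V(t)$, and (R1) and (R2) hold at $(s,t)$ for a relation
  $R$ on which $d\le\eta$, then $d(s,t)\le\lambda\eta$.
\item[(D3)] If $s\preceq t$, then $d(s,t)=0$.
\end{itemize}
The first two are immediate from the definition. For the third, the maximum
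$\eta$ of $d$ on $\preceq$ satisfies $\eta\le\lambda\eta$ by (D2).

As the distances are asymmetric, we use convergence in the strong sense: $x_K$
\emph{converges} to $x$ if the distances from $x$ to $x_K$, from $x_K$ to $x$,
and from $x_L$ to $x_K$ all tend to $0$ as $K,L\to\infty$.

For deterministic APAs, satisfaction reduces to reachability. Let $p$ be a
state of a PA and $t$ a state of a deterministic APA, with $V(p)=V(t)$. The
pair $(p,t)$ is a \emph{fault} if $p$ lacks an action that $t$ requires, or
has a transition $p\tr a\pi$ with $\pi$ illegal for $(t,a)$. A \emph{step}
leads from $(p,t)$ to $(p',\sigma_{t,a}(p'))$ whenever $p\tr a\pi$,
$p'\in\supp\pi$ and $\sigma_{t,a}(p')\ne\bot$.

\begin{lem}\label{le:fault}
Let $p$ and $t$ be as above.
\begin{enumerate}
\item Let $t\tr a\psi$, and let $R$ relate only states with equal valuations.
  Then $\pi\sqsubseteq_R\psi$ iff $\pi$ is legal for $(t,a)$ and
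  $(p',\sigma_{t,a}(p'))\in R$ for all $p'\in\supp\pi$.
\item $p\models t$ iff no fault is reachable from $(p,t)$ in zero or more
  steps.
\end{enumerate}
\end{lem}

\begin{proof}
By determinism, a coupling of $\pi$ with a member of $\psi$ that preserves
valuations is concentrated on the graph of $\sigma_{t,a}$. This gives the
first claim. Since $t$ has at most one transition per action, (R2) adds to
(R1) only that $p$ lacks no required action. Hence a valuation-preserving
relation is a refinement relation iff it contains no fault and is closed under
steps. This gives the second claim.
\end{proof}

\section{Difference Operators}

\subsection{Notation}

Let $N_1\not\preceq N_2$ be deterministic APAs with state sets $S_1,S_2$ and
initial states $s_0,t_0$. We abbreviate $N_1\setminus^KN_2$ to $N^K$ and
$N_1\setminus^*N_2$ to $N^*$. If $V(s_0)\ne V(t_0)$, then all these APAs are
defined to be $N_1$, the difference is $\impl{N_1}$, and
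Theorem~\ref{th:main} and Corollary~\ref{co:over} are trivial. So assume
$V(s_0)=V(t_0)$.

From now on, a \emph{pair} is an element $(s,t)$ of $S_1\times S_2$ with
$V(s)=V(t)$. Its set $M(s,t)$ of \emph{marks} contains, for $e\in A$,
\begin{itemize}
\item the mark $\exists e$, if $s\tr e\phi$ and there is no $t\tr e\psi$ with
  $\phi\sqsubseteq\psi$;
\item the mark $\forall e$, if $t$ requires $e$ and $s$ does not.
\end{itemize}
These marks define the \emph{repaired} operators. The \emph{original}
operators are obtained by dropping $\exists e$ whenever $\forall e$ is
present. All statements below concern both versions unless we say otherwise.

\subsection{Over- and Under-Approximating Difference}

\begin{defi}\label{de:diff}
The states of $N^K$ are the tuples $(s,\bot,\varepsilon,1)$ with $s\in S_1$,
and the tuples $(s,t,c,k)$ where $(s,t)$ is a pair,
$c\in M(s,t)\cup\{\varepsilon\}$ and $1\le k\le K$. We call $k$ the
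\emph{counter}, and call a state \emph{marked} if $c\ne\varepsilon$. The
initial states are the marked states $(s_0,t_0,c,K)$.

A state $x=(s,t,c,k)$ has valuation $V(s)$. For each $s\tr a\phi$ it has a
transition $x\tr a\phi^\bot$ of the same modality, where $\phi^\bot$ is the
image of $\phi$ under $u\mapsto(u,\bot,\varepsilon,1)$. For marked states,
these transitions are modified as follows.
\begin{itemize}
\item If $c=\exists e$, a required transition $x\tr e\phi^x$ is added.
\item If $c=\forall e$, the constraint of the $e$-transition, if there is one,
  is replaced by $\phi^x$.
\end{itemize}
Here $s\tr e\phi$, and $\phi^x$ consists of the distributions $\mu$ such that
\begin{itemize}
\item[(i)] every state in $\supp\mu$ has the form $(u,\sigma_{t,e}(u),c',k')$;
\item[(ii)] the image $\mu_1$ of $\mu$ under the first projection lies in
  $\phi$;
\item[(iii)] $\mu_1$ is illegal for $(t,e)$, or $\supp\mu$ contains a marked
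  state with counter less than $k$.
\end{itemize}
The APA $N^*$ is defined in the same way without counters. In (iii), any
marked state then suffices.
\end{defi}

With the original marks, these are the APAs of
\cite[Tables~1 and~2]{DFLL14}, up to renaming and removal of unreachable
states. The mark $\exists e$ covers cases 3.a, 3.b, 3.c and 3.f there, and
$\forall e$ covers cases 3.d and 3.e. The constraint $\phi^x$ is their
$\phi_{12}^{B,k}$, or $\phi_{12}^B$ for $N^*$. In cases 3.a and 3.b, $t$ has
no $e$-transition, so $\phi^x=\phi^\bot$. The repair affects only case 3.e,
where it may add states of the kind used in case 3.f. The next example shows
that they are needed.

\begin{exa}\label{ex:gap}
Let $N_1$, $N_2$ and a PA $P$ have states $s_i$, $t_i$ and $p_i$ for
$i=0,1,2$. Index $0$ is initial, and the three indices carry distinct
valuations $\alpha,\beta,\gamma$. The only transitions are
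\begin{align*}
&s_0\tr e\Dist(\{s_1,s_2\})&&\text{(optional)},\\
&t_0\tr e\{\nu\in\Dist(\{t_1,t_2\})\mid\nu(t_1)\ge\tfrac12\}&&\text{(required)},
\end{align*}
and two $e$-transitions from $p_0$, to the point masses at $p_1$ and at $p_2$.
Then $P\models N_1$, and $P\not\models N_2$ because of the second transition.

For the original operators, the only mark is $\forall e$, at $(s_0,t_0)$. So
if $Q$ implements $N^K$ or $N^*$, every transition from its initial state
gives $\beta$ probability less than $\frac12$. The first transition of $P$
gives $\beta$ probability $1$. Hence $d(P,Q)\ge\lambda/2$, and
\[
P\not\models N^*,\qquad
d_t\big(\impl{N_1}\setminus\impl{N_2},\impl{N^K}\big)\ge\lambda/2
\quad\text{for all }K.
\]
\end{exa}

\begin{lem}\label{le:proj}
A state $x$ of $N^K$ or $N^*$ with first component $s$ satisfies $x\preceq s$.
If $x$ is unmarked, then also $s\preceq x$.
\end{lem}

\begin{proof}
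The first projection maps each constraint at $x$ into the corresponding
constraint at $s$, and each required transition of $s$ has a required copy at
$x$. So the graph of the projection is a refinement relation. Unmarked states
have only the copied transitions, which lead to unmarked states. So the
converse of the graph, restricted to unmarked states, is one too.
\end{proof}

\subsection{Difference as a Fixed Point}

A \emph{family} $Y$ assigns to each pair $(s,t)$ a set
$Y(s,t)\subseteq\impl s$. We put $Y(s,\bot)=\emptyset$, and order families by
pointwise inclusion. Given a pair $(s,t)$, a state $p\models s$, a transition
$p\tr e\pi$ and $p'\in\supp\pi$, we always write
\[
s'=\sigma_{s,e}(p'),\qquad t'=\sigma_{t,e}(p').
\]
By Lemma~\ref{le:fault}, $\pi$ is legal for $(s,e)$ and $p'\models s'$. The
transition is \emph{$Y$-bad} if $\pi$ is illegal for $(t,e)$, or
$p'\in Y(s',t')$ for some $p'\in\supp\pi$.

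\begin{defi}
The set $F(Y)(s,t)$ consists of the states $p\models s$ such that
\begin{itemize}
\item for some mark $\exists e\in M(s,t)$, some $e$-transition of $p$ is
  $Y$-bad, or
\item for some mark $\forall e\in M(s,t)$, every $e$-transition of $p$ is
  $Y$-bad.
\end{itemize}
\end{defi}

The operator $F$ is monotone. Hence the families $X_k=F^k(\emptyset)$ increase
with $k$, and their union $X$ satisfies $X\subseteq F(X)$. The next two lemmas
relate these families to the construction and to the difference.

\begin{lem}\label{le:sem}
For $1\le k\le K$, a state of a PA lies in $X_k(s,t)$ iff it satisfies some
marked state $(s,t,c,k)$ of $N^K$. The family $X_*$ obtained in the same way
from the marked states of $N^*$ satisfies $X_*=F(X_*)$.
\end{lem}

\begin{proof}
By Lemma~\ref{le:proj}, $\pi\sqsubseteq\phi^\bot$ iff $\pi\sqsubseteq\phi$,
and a state satisfying $x=(s,t,c,k)$ satisfies $s$. So for $c=\exists e$
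(respectively $c=\forall e$), we have $p\models x$ iff $p\models s$ and
$\pi\sqsubseteq\phi^x$ for some (respectively every) transition $p\tr e\pi$.

Let $p\models s$ and $p\tr e\pi$. By (i), (ii) and determinism, a coupling
that witnesses $\pi\sqsubseteq\phi^x$ can match $p'$ only with states of the
form $(s',t',c',k')$. Conversely, match each $p'\in\supp\pi$ with any state of
this form that it satisfies; by Lemma~\ref{le:proj}, $(s',t',\varepsilon,1)$
is always a possible choice. The resulting distribution $\mu$ obeys (i) and
(ii). In both directions $\mu_1=\sigma_{s,e}\pi$, and this is legal for
$(t,e)$ iff $\pi$ is.

By (iii), therefore, $\pi\sqsubseteq\phi^x$ iff $\pi$ is illegal for $(t,e)$
or some $p'\in\supp\pi$ satisfies a marked state $(s',t',c',k')$ with $k'<k$.
By induction on $k$, this says that the transition is $X_{k-1}$-bad. Without
counters, it says that the transition is $X_*$-bad.
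\end{proof}

\begin{lem}\label{le:exact}
We have $X(s,t)\subseteq\impl s\setminus\impl t$ for every pair $(s,t)$.
Equality holds for the repaired operators.
\end{lem}

\begin{proof}
Suppose that $Y(s,t)\cap\impl t=\emptyset$ for all pairs. If $p\models s$ and
$p\models t$, then by Lemma~\ref{le:fault} no transition of $p$ is $Y$-bad,
and $p$ has an $e$-transition for every mark $\forall e$. So
$p\notin F(Y)(s,t)$. The inclusion follows by induction.

For the converse, let $p\models s$, and let a fault be reachable from $(p,t)$
in fewer than $k$ steps. By Lemma~\ref{le:fault}, it suffices to show
$p\in X_k(s,t)$, which we do by induction on $k$. If $p$ lacks an action $e$
that $t$ requires, then $s$ does not require $e$. So $\forall e$ is a mark,
and its condition holds vacuously.

Otherwise some transition $p\tr e\pi$ is illegal for $(t,e)$ or provides the
first step towards the fault. By induction it is $X_{k-1}$-bad, and it remains
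to see that $\exists e$ is a mark. If it were not, we would have
$\pi\sqsubseteq\phi\sqsubseteq\psi$, where $s\tr e\phi$ and $t\tr e\psi$. By
Lemma~\ref{le:fault}, $\pi$ would be legal for $(t,e)$, with $p'\models t'$
for all $p'\in\supp\pi$. By the inclusion already proved, the transition would
not be $X_{k-1}$-bad.
\end{proof}

\subsection{Properties}

Say that a family $Y$ is \emph{$\eta$-close} to a family $Z$ if, for every
pair $(s,t)$ and every $p\in Y(s,t)$, there is $q\in Z(s,t)$ with
$d(p,q)\le\eta$. For $\eta=1$, this says only that $Z(s,t)$ is non-empty
whenever $Y(s,t)$ is. The key lemma is that $F$ is a contraction.

\begin{lem}\label{le:contr}
If $Y$ is $\eta$-close to $Z$, then $F(Y)$ is $\lambda\eta$-close to $F(Z)$.
\end{lem}

\begin{proof}
Let $p\in F(Y)(s,t)$ by virtue of a mark $\exists e$ or $\forall e$. Consider
the finitely many states $p'$ in the supports of the $e$-transitions of $p$.
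If $p'\in Y(s',t')$, choose $f(p')\in Z(s',t')$ with $d(p',f(p'))\le\eta$.
Otherwise put $f(p')=p'$. Take the disjoint union of the PAs involved, and add
a new state $q$ with the valuation and transitions of $p$, except that each
$p\tr e\pi$ becomes $q\tr ef\pi$.

Since $f(p')\models s'$, the map $f$ preserves valuations, and hence legality
for $(s,e)$ and for $(t,e)$. So $q\models s$ by Lemma~\ref{le:fault}, and each
$Y$-bad $e$-transition of $p$ becomes a $Z$-bad transition of $q$. The same
mark therefore shows $q\in F(Z)(s,t)$. Finally, (D2), applied to the union of
the identity and the graph of $f$, gives $d(p,q)\le\lambda\eta$.
\end{proof}

The syntactic distance is bounded by changing counters.

\begin{lem}\label{le:count}
For all $K,L\ge1$ we have $N^K\preceq N^{K+1}$ and $N^K\preceq N^*$, as well
as $d(N^L,N^K)\le\lambda^K$ and $d(N^*,N^K)\le\lambda^K$.
\end{lem}

\begin{proof}
We use maps that change only counters, always leaving the counter of
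$(s,\bot,\varepsilon,1)$ at $1$ when counters are present. Such maps preserve
$\phi^\bot$, conditions (i) and (ii), and the legality of $\mu_1$. Only the
comparison of counters in (iii) needs attention. It survives adding $1$ to all
counters, and it survives erasing them. So the graphs of these two maps are
refinement relations, which gives the first two claims.

Let $x$ be a state of $N^K$ with counter $k$, and let $y$ be a state of $N^L$
or $N^*$ with the same first three components. We show $d(y,x)\le\lambda^k$ by
induction on $k$. If $x$ is unmarked, then $d(y,x)=0$ by Lemma~\ref{le:proj}
and (D3). Otherwise $y$ and $x$ are compatible, and (D1) settles $k=1$. For
$k>1$, let $h$ set all counters to $k-1$. It maps $\phi^y$ into $\phi^x$, and
$d(z,h(z))\le\lambda^{k-1}$ for all $z$ by induction. Now (D2) gives
$d(y,x)\le\lambda^k$. The last two claims follow by taking initial states.
\end{proof}

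\begin{thm}\label{th:main}
Let $N_1\not\preceq N_2$ be deterministic APAs, let $n=|S_1||S_2|$, and let
$U=\bigcup_K\impl{N^K}$. For both the original and the repaired operators:
\begin{enumerate}
\item The sequence $(N^K)_K$ is increasing for $\preceq$ and converges in $d$
  to $N^*$, with $d(N^*,N^K)\le\lambda^K$.
\item The set $U$ is contained in $\impl{N_1}\setminus\impl{N_2}$ and in
  $\impl{N^*}$. The sequence $(\impl{N^K})_K$ converges in $d_t$ to $U$, with
  $d_t(U,\impl{N^K})\le\lambda^{K-n}$ for $K\ge n$.
\end{enumerate}
For the repaired operators, moreover:
\begin{enumerate}
\setcounter{enumi}{2}
\item $U=\impl{N_1}\setminus\impl{N_2}$. Hence $N^*$ over-approximates the
  difference, the $N^K$ exhaust it, and
  $\lim_{K\to\infty}d_t(\impl{N_1}\setminus\impl{N_2},\impl{N^K})=0$.
\end{enumerate}
\end{thm}

\begin{proof}
Item 1 is Lemma~\ref{le:count} together with (D3), and $N^K\preceq N^*$ gives
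$U\subseteq\impl{N^*}$. By Lemma~\ref{le:sem}, a PA satisfies $N^K$ iff its
initial state lies in $X_K(s_0,t_0)$. So Lemma~\ref{le:exact} gives the other
inclusion in item 2 and the equality in item 3.

It remains to prove convergence in $d_t$. Let $E_k$ be the set of pairs at
which $X_k$ is non-empty. These sets increase, and there are at most $n$
pairs, so $E_{j+1}=E_j$ for some $j\le n$. By Lemma~\ref{le:contr} with
$\eta=1$, the equality $E_{k+1}=E_k$ implies $E_{k+2}=E_{k+1}$. Hence $X$ is
$1$-close to $X_n$. Applying Lemma~\ref{le:contr} $m$ times, we find that
\[
X\subseteq F^m(X)\quad\text{is $\lambda^m$-close to}\quad F^m(X_n)=X_{n+m}.
\]
At the pair $(s_0,t_0)$, this gives $d_t(U,\impl{N^K})\le\lambda^{K-n}$.
Finally, $\impl{N^L}\subseteq U$ implies $d_t(\impl{N^L},U)=0$ and
$d_t(\impl{N^L},\impl{N^K})\le d_t(U,\impl{N^K})$.
\end{proof}

The same contraction shows that the over-approximation is at distance zero
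from the difference, which is the corollary drawn in~\cite{DFLL14}. Here, and
only here, we need refinement to be complete. That property of deterministic
APAs is quoted in~\cite{DFLL14} from~\cite{VMCAI11}. We state it as a
hypothesis because it can fail when states have no implementations.

\begin{cor}\label{co:over}
Suppose that $\impl s\not\subseteq\impl t$ for all pairs with
$s\not\preceq t$. Then the repaired operators satisfy
$d_t(\impl{N^*},\impl{N_1}\setminus\impl{N_2})=0$.
\end{cor}

\begin{proof}
If $X_*(s,t)$ is non-empty, then $(s,t)$ has a mark, so $s\not\preceq t$. By
the hypothesis and Lemma~\ref{le:exact}, $X(s,t)$ is non-empty, and hence so
is $X_n(s,t)$. Thus $X_*$ is $1$-close to $X_n$. By Lemma~\ref{le:contr},
$X_*=F^m(X_*)$ is $\lambda^m$-close to $X_{n+m}\subseteq X$ for every $m$.
\end{proof}

\begin{rem}
If only PAs with at most one transition per state and action are admitted as
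implementations, then the whole theorem holds for the original operators.
Indeed, where the proof of Lemma~\ref{le:exact} needs a dropped mark
$\exists e$, the mark $\forall e$ is present and serves equally well. The
construction in Lemma~\ref{le:contr} stays within this class of PAs.
\end{rem}

\begin{rem}
Some shift in the exponent of item 2 is unavoidable. Let $N_1$ be a path of
$m\ge1$ required transitions of probability $1$, and let $N_2$ be the same
path with one more transition. The first $m$ pairs along the path have no mark
$\forall e$ and admit no illegal transition. By the definition of $F$,
$\impl{N^m}$ is empty, whereas $\impl{N^{m+1}}$ is not. So
$d_t(U,\impl{N^m})=1$, and the bound $\lambda^K/(1-\lambda)$ stated as an
intermediate result in \cite[Sect.~4.4]{DFLL14} does not hold in general.
Since $d(N^{m+1},N^m)\le\lambda^m$, the example also shows that item 2 cannot
be deduced from item 1 by bounding $d_t$ with $d$.
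\end{rem}

\section{Conclusion}

The approximations to the difference of two deterministic APAs are governed by
one contraction. Its iterates from the empty family describe the
under-approximations, and the over-approximation describes a fixed point. Once
the omitted states are added, the union of the iterates is exactly the
difference. This gives the convergence theorem with an explicit exponential
rate, for arbitrary constraints and without any consistency assumption.

The argument has two limitations. Determinism is what makes a single path
enough to refute satisfaction in Lemma~\ref{le:fault}, and discounting is what
makes $F$ a contraction in Lemma~\ref{le:contr}. We make no claim about
non-deterministic APAs or undiscounted distances.

\begin{thebibliography}{99}

\bibitem{WMTS13}
S.~S. Bauer, U.~Fahrenberg, L.~Juhl, K.~G. Larsen, A.~Legay, and C.~Thrane.
Weighted modal transition systems.
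\emph{Formal Methods in System Design}, 42(2), 2013. arXiv:1210.5659.

\bibitem{BKLS09}
N.~Bene\v{s}, J.~K\v{r}et\'insk\'y, K.~G. Larsen, and J.~Srba.
On determinism in modal transition systems.
\emph{Theoretical Computer Science}, 410(41):4026--4043, 2009.

\bibitem{TCS11}
B.~Caillaud, B.~Delahaye, K.~G. Larsen, A.~Legay, M.~L. Pedersen, and
A.~W\k{a}sowski.
Constraint Markov chains.
\emph{Theoretical Computer Science}, 412(34), 2011.

\bibitem{BZ82}
J.~W. de~Bakker and J.~I. Zucker.
Processes and the denotational semantics of concurrency.
\emph{Information and Control}, 54, 1982.

\bibitem{DFLL13}
B.~Delahaye, U.~Fahrenberg, K.~G. Larsen, and A.~Legay.
Refinement and difference for probabilistic automata.
In \emph{QEST}. Springer, 2013.

\bibitem{DFLL14}
B.~Delahaye, U.~Fahrenberg, K.~G. Larsen, and A.~Legay.
Refinement and difference for probabilistic automata.
\emph{Logical Methods in Computer Science}, 10(3:11):1--32, 2014.
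arXiv:1212.4288.

\bibitem{VMCAI11}
B.~Delahaye, J.-P. Katoen, K.~G. Larsen, A.~Legay, M.~L. Pedersen, F.~Sher,
and A.~W\k{a}sowski.
Abstract probabilistic automata.
In \emph{VMCAI}. Springer, 2011.

\bibitem{IC13}
B.~Delahaye, J.-P. Katoen, K.~G. Larsen, A.~Legay, M.~L. Pedersen, F.~Sher,
and A.~W\k{a}sowski.
Abstract probabilistic automata.
\emph{Information and Computation}, 232, 2013.

\bibitem{JL91}
B.~Jonsson and K.~G. Larsen.
Specification and refinement of probabilistic processes.
In \emph{LICS}. IEEE, 1991.

\bibitem{SL94}
R.~Segala and N.~A. Lynch.
Probabilistic simulations for probabilistic processes.
In \emph{CONCUR}. Springer, 1994.

\bibitem{BW05}
F.~van Breugel and J.~Worrell.
A behavioural pseudometric for probabilistic transition systems.
\emph{Theoretical Computer Science}, 331(1), 2005.

\end{thebibliography}

\end{document}
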